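\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Proof}{\noindent{\em Proof.} }
\newcommand{\Remark}{\noindent{\em Remark.} }
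\newcommand{\QED}{\quad Q.E.D.\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{\Large\bf The Invariant Modules for Which Differential Operators\\
of Order $k$ Are Lie Algebraic of Degree $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finkel and Kamran showed that a differential operator of order $k$ preserving
a rectangular or triangular module of polynomials in two variables is, up to
an annihilating operator, a polynomial of degree $k$ in a finite-dimensional
Lie algebra of first-order operators. We determine all finite-dimensional
spaces of holomorphic functions, in any number of variables, for which this
holds with no annihilating term in order two. They are the spaces of sections
of the 2-jet ample line bundles on compact Hermitian symmetric spaces. If
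annihilating terms are allowed in order two, flag manifolds contribute exactly
one non-Hermitian factor, a module of dimension 912 for $E_7$. We also
obtain complete classifications for translation-invariant modules of
polynomials and for modules in two variables.
\end{abstract}

\section{Introduction}

When a Schr\"odinger operator preserves a finite-dimensional space $\cN$ of
functions, part of its spectrum can be found by linear algebra. The usual way
of producing such operators is to start from a Lie algebra of first-order
differential operators preserving $\cN$, and to form quadratic polynomials in
its generators, \cite{Tu94}. The operators so obtained are called
{\em quasi-exactly solvable}. The scope of this construction depends on
whether it yields all the operators of a given order which preserve $\cN$.

For the polynomials of degree at most $n$ in one variable it does, by a
theorem of Turbiner, \cite{Tu94}. In two variables, the basic examples are the
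rectangular module $\cR_{n,m}$, spanned by the $x^iy^j$ with $i\le n$, $j\le m$,
and the triangular module $\cT_n$, spanned by those with $i+j\le n$. Turbiner
treated them by means of the Burnside Theorem, \cite{Tu92}, which gives no
bound on the degree. Finkel and Kamran, \cite{FK}, proved that for these
modules the degree can be taken equal to the order. The representation is
exact in low order, and holds in general up to an operator annihilating
$\cN$. They also showed that it fails for the staircase modules. The triangular
case has been extended to $N$ variables by Brihaye and Nuyts, \cite{BN}, and by
G\'omez-Ullate, Kamran and Milson, \cite{GKM}. Operators preserving a general
space of analytic functions are studied in \cite{KMO} and \cite{BK}. In the
latter paper, B\"ogvad and K\"allstr\"om relate the Lie algebraic examples to
flag manifolds under the assumption that the algebra is transitive with
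parabolic isotropy, and obtain from toric varieties many examples which are not
Lie algebraic. None of these works determines the modules for which the theorem
of Finkel and Kamran holds.

This is the problem solved here. Let $\cN$ be any finite-dimensional space of
holomorphic functions of $N$ variables. Our main result,
Theorem~\ref{thm.main}, is that {\em the Finkel--Kamran theorem holds for $\cN$,
with no annihilating term in order two, if and only if $\cN$ is, up to a change
of variables and of gauge, the space of sections of a line bundle
$\mathcal O(n_1,\dots,n_t)$, with all $n_i\ge2$, on a compact Hermitian
symmetric space.} Neither transitivity nor the existence of a polynomial basis
is assumed. The rectangle and the triangle correspond to $\PP^1\times\PP^1$
and $\PP^2$.

Sufficiency is short, and the work lies in the converse. The Casimir operator
reduces it to flag manifolds. There one might expect a positive answer in many
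cases, because order and degree agree for {\em globally defined} operators
whenever the moment map is birational with normal image, \cite{BB}. However,
an operator preserving $\cN$ need not be globally defined. For the adjoint
module of $\fsl_3$, for instance, second-order operators induce the whole
64-dimensional space of endomorphisms, while quadratic polynomials span at most
45 dimensions. We treat every ample line bundle on every flag manifold in
Theorem~\ref{thm.flag}. Apart from the Hermitian symmetric spaces, exactly one
factor survives: a module of dimension 912 in 42 variables, with Lie algebra
$E_7$. It satisfies second-order equations, and so does not appear in the main
theorem.

In Section~2, we express the order of an operator in terms of osculating spaces
and describe the modules associated to flag manifolds. Section~3 contains the
classification for these modules, by an induction along Kostant's cascade of
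highest roots, \cite{Ko}. In Section~4 we prove the main theorem. We then remove
the condition on order two for translation-invariant modules of polynomials
and for modules in two variables, and show by an example that it cannot be
removed in general. Only scalar operators are considered.

\section{Modules in \boldmath$\CC^N$ and their Lie algebras}

In this section we fix the terminology and list the modules which occur in the
classification.

A {\em module} is a nonzero finite-dimensional space $\cN$ of holomorphic
functions on a connected open set $\Omega\subset\CC^N$, $N\ge1$. Differential
operators are linear, with meromorphic coefficients. We say that $\cN$
{\em satisfies an equation of order $\le k$} if it is annihilated by a nonzero
operator of order at most $k$. Two modules are {\em equivalent} if, on suitable
open subsets, they differ by a change of variables and multiplication by a
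nowhere vanishing function.

Let $V=\cN^*$, and let $\ph:\Omega\to V$ be the evaluation map. We denote by
$F_k\subset\End V$ the space of transposes of the endomorphisms of $\cN$
induced by operators of order at most $k$. Let $O_k(x)$ be the span of the
derivatives $\partial^I\ph(x)$, $|I|\le k$. The operator $\sum c_I\partial^I$
induces $A$ precisely when $A\ph=\sum c_I\partial^I\ph$. By Cramer's rule and
analytic continuation,
\begin{equation}\label{osc}
A\in F_k\iff A\ph(x)\in O_k(x)\ \text{ for all $x$ in some nonempty open set.}
\end{equation}
Thus the $F_k$ depend only on the equivalence class of $\cN$. We have
$F_0=\CC$, $F_jF_k\subset F_{j+k}$, and $F_k=\End V$ for large $k$, since
$O_k(x)=V$ for large $k$. The space $F_1$ is a Lie algebra.

We call $\cN$ {\em Lie algebraic} if $F_1$ generates $\End V$, and we say that
it has the {\em structure property} if $F_k=(F_1)^k$ for all $k\ge1$. The second
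condition says that every operator of order at most $k$ preserving $\cN$ is a
polynomial of degree at most $k$ in first-order operators preserving $\cN$,
plus an operator annihilating $\cN$. Under either condition $F_1$ acts
irreducibly, so by Cartan's theorem
\begin{equation}\label{F1}
F_1=\CC\oplus\fg,\qquad\fg\text{ semisimple}.
\end{equation}

Now let $\fg$ be any semisimple Lie algebra, $G$ its simply connected group and
$\fb$ a Borel subalgebra. Simple roots $\al_i$ and fundamental weights $\om_i$
are numbered as in Bourbaki, and $e_i,f_i$ are the Chevalley generators. Let
$V=V(\la)$ be the irreducible representation of highest weight
$\la=\sum\la_i\om_i$, with highest weight vector $v$ and dual $V(\la^*)$. Then
$X=G[v]$ is the only closed orbit in $\PP(V)$. The {\em flag module} $\cN_\la$
is the space $V^*=H^0(X,\mathcal O(1))$, written in a local chart and
trivialization. Let $U_k=U_k(\fg)$ denote the $k$-th filtered piece of the
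enveloping algebra, and also its image in $\End V$. For a flag module,
$O_k(x)=U_k\ph(x)$, cf.~\cite{LM}, so that
\begin{equation}\label{Fk}
F_k=\{A\in\End V\mid Aw\in U_kw\ \text{ for all }w\in Gv\}\supset U_k.
\end{equation}

For $\fg$ simple, $\om_i$ is {\em cominuscule} if $\al_i$ has coefficient one in
the highest root. We call $\la$ {\em Hermitian} if its restriction to each
simple ideal is a nonnegative multiple of a cominuscule weight, or zero. The
corresponding {\em Hermitian modules} are the products
$\cH_1^{n_1}\otimes\dots\otimes\cH_t^{n_t}$, $n_i\ge1$, in disjoint sets of
variables. Here $\cH^n$ is the span of the $n$-fold products of elements of
$\cH$, and each $\cH_i$ is one of the following:
\begin{itemize}
\item[i)] the span of $1$ and all minors of a $p\times q$ matrix, for $\fsl_{p+q}$;
\item[ii)] the same for a symmetric $p\times p$ matrix, for $\mathfrak{sp}_{2p}$;
\item[iii)] the span of $1$ and the principal Pfaffians of a skew $p\times p$
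matrix, for $\fso_{2p}$;
\item[iv)] the span of $1,x_1,\dots,x_p,\sum x_i^2$, for $\fso_{p+2}$, $p\ge3$;
\item[v)] two modules of dimensions 27 and 56, in 16 and 27 variables, for $E_6$
and $E_7$.
\end{itemize}

\begin{lemma}\label{lem.jets}
For $k\ge1$, the module $\cN_\la$ satisfies no equation of order $\le k$ if and
only if every nonzero $\la_i$ is at least $k$.
\end{lemma}
\Proof By homogeneity, there is no such equation exactly when the elements of
$\cN_\la$ have arbitrary $k$-jets at $[v]$. This fails if $0<\la_i<k$, because
$f_i^{\la_i+1}v=0$. Otherwise $\mathcal O(1)$ is a product of $k$ very ample
line bundles, and products of their sections span all $k$-jets.\QED

\section{Scalar \boldmath$k$-th order operators preserving a flag module}

Let us call the pair $(\fg,\la)$, or simply $\la$, {\em sharp} if the spaces
\eqref{Fk} satisfy $F_k=U_k$ for all $k$. We shall determine all sharp pairs.

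The subspaces $U_kv$ form the PBW filtration of $V$, \cite{FFL}. They are
$\fb$-stable, so $U_kv=V$ as soon as $U_kv$ contains a lowest weight vector. Let
$d=d(\la)$ be the least such $k$; this is the PBW degree studied in \cite{BBDF}.
By \eqref{Fk}, $F_d=\End V$. Let $\cC\subset\End V$ be the commutant of the
$f_i$.

\begin{lemma}\label{lem.low}
i) An element $A\in\cC$ lies in $F_k$ if and only if $Av\in U_kv$.\\
ii) The weight $\la$ is sharp if and only if $\cC\cap F_k=\cC\cap U_k$ for all $k$.\\
iii) The weight $\la$ is sharp if and only if its restriction to each simple
ideal is sharp.
\end{lemma}
\Proof The $G$-submodule of $\End V$ generated by $A\in\cC$ is
$Y=\ad U(\fb)A$. Since $\fb v\subset\CC v$, we have $Yv\subset U(\fb)Av$. Hence
$Av\in U_kv$ implies $Yv\subset U_kv$, and translating by $G$ gives i). A
$G$-submodule is generated by its lowest weight vectors, which gives ii). For a
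direct sum of two algebras, $\cC=\cC_1\otimes\cC_2$, and each of the two
filtrations in ii) is the tensor product of the corresponding filtrations of
the factors. For $F_k$ this follows from i), since $A\mapsto Av$ is injective on
$\cC$. This proves iii).\QED

\subsection{The Hermitian modules}

\begin{lemma}\label{lem.herm}
Every Hermitian weight is sharp.
\end{lemma}
\Proof The nilradical $\fn$ opposite to the stabilizer of $[v]$ is abelian, and
$U_kv=U_k(\fn)v$. If $A\in\cC\cap F_k$, write $Av=uv$ with $u\in U_k(\fn)$. Then
$A-u$ commutes with $\fn$ and kills $v$, so it vanishes on $V=U(\fn)v$.\QED

\subsection{The top module $M$}

Let $\fg$ be simple of rank at least two, and let $\la\ne0$. Let $\theta$ be the
highest root, $(e,h,f)$ its $\fsl_2$-triple, and $\fm$ the centralizer of this
triple. The eigenspaces of $\ad h$ are
$$
\fg_{-2}=\CC f,\qquad\fg_{-1},\qquad\fg_0=\CC h\oplus\fm,\qquad\fg_1,\qquad
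\fg_2=\CC e.
$$
Put $\ell=\la(h)$, and let $V_j$, $|j|\le\ell$, be the eigenspaces of $h$ in $V$.
The {\em top module} $M=V_\ell$ is irreducible under $\fm'=[\fm,\fm]$, and we
denote its highest weight by $\la'$. The map $f^\ell$ takes a lowest weight
vector of $M$ to one of $V$.

\begin{lemma}\label{lem.top}
We have $d(\la)=\ell+d(\la')$. If $(\fg,\la)$ is sharp, so is $(\fm',\la')$.
\end{lemma}
\Proof We claim that if $u\in U_k$ has $h$-weight $-2\ell$, then $e^\ell u$ acts
on $M$ as an element of $U_{k-\ell}(\fm')$. On $M$, the operator $u$ is a sum of
terms
$$
f^{\ell-j}y_1\cdots y_{2j}u_0,\qquad y_i\in\fg_{-1},\quad
u_0\in U_{k-\ell-j}(\fg_0).
$$
On $V_{\ell-2j}$, the map $e^\ell f^{\ell-j}$ is a multiple of $e^j$, since both
vanish on the $\fsl_2$-components of highest weight less than $\ell$. Next,
$e^jy_1\cdots y_{2j}$ acts on $M$ as $(\ad e)^j(y_1\cdots y_{2j})$, which is a
sum of products of $j$ elements of $\fg_1$ and $j$ elements of $\fg_{-1}$. Give
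$\fg_{\pm1}$ degree $\frac12$ and the other $\fg_i$ degree one. Reordering a
product does not increase this degree. Moving $\fg_1$ and $\fg_2$ to the right,
we see that these products act on $M$ as elements of $U_j(\fg_0)$. The center
of $\fg_0$ acts on $M$ by scalars, so the claim follows.

Since $e^\ell f^\ell$ is a nonzero scalar on $M$, the claim gives
$U_kv\cap V_{-\ell}=f^\ell U_{k-\ell}(\fm')v$, and hence the formula for $d$.
Suppose now that $\la$ is sharp. Let $a\in\End M$ commute with the negative root
vectors of $\fm'$, with $av\in U_k(\fm')v$. Define $A$ to be $f^\ell a$ on $M$
and zero on the other $V_j$. It has the lowest possible $h$-weight, so it
commutes with $\fg_{-1}$. Thus $A\in\cC$ and $Av\in U_{\ell+k}v$. Therefore
$A\in U_{\ell+k}$, and the claim gives $a\in U_k(\fm')$.\QED

Lower bounds on the degree will come from restriction to the transversal slice
at $f$, cf.~\cite{Sl}. We identify $S(\fg)$ with the polynomial functions on
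$\fg$ by the Killing form $\kappa$.

\begin{lemma}\label{lem.slice}
A highest weight vector $P\in S^k\fg$ of weight $\mu$ is determined by its
restriction to $\CC f\oplus\fm\oplus\fg_1\oplus\CC e$. This restriction is a
highest weight vector for $\fm$ in the sum of the spaces
$e^a\,S^p(\fg_{-1})\,S^q(\fm)\,f^c$ with
\begin{equation}\label{slice}
p\equiv\mu(h)\pmod2,\qquad k=\tfrac12\mu(h)+\tfrac32p+q+2c.
\end{equation}
\end{lemma}
\Proof The function $P$ is invariant under $\exp(\fg_1+\fg_2)$. Since
$[\fg_1,f]=\fg_{-1}$ and $[e,f]=h$, this group moves every element with nonzero
$f$-component into the given subspace. The conditions \eqref{slice} follow from
$a+p+q+c=k$ and $2a-p-2c=\mu(h)$.\QED

\begin{lemma}\label{lem.adj}
If $\al_i(h)=1$ and $\la_i,\la_i^*>0$ for some $i$, then $\la$ is not sharp.
\end{lemma}
\Proof Let $v^*$ be a highest weight vector of $V^*$, and consider the functions
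on $G$
$$
\Delta_\la(g)=\langle v^*,gv\rangle,\qquad
\psi_\la(g)=\frac{\langle f_iv^*,gv\rangle}{\la_i^*}
-\frac{\langle v^*,gf_iv\rangle}{\la_i}.
$$
The first vanishes to order exactly $d(\la)$ at the identity, and up to a
constant $\Delta_\la=\prod_j\Delta_{\om_j}^{\la_j}$. Right differentiation along
$f_i$ kills $\Delta_{\om_j}$ unless $j=i$, and left differentiation kills it
unless $\om_j^*=\om_i$. Hence $\psi_\la/\Delta_\la$ is independent of $\la$, and
we may compute it for $\la=\theta$, where $d(\theta)=2$.

The tensor defining $\psi_\theta$ is a highest weight vector of weight
$2\theta-\al_i$. The only vector of this weight in $S^{\le2}\fg$ is, up to scale,
$e\,[f_i,e]$, which lies in $V(2\theta)$. So this tensor annihilates $U_2$, and
$\psi_\theta$ vanishes to order at least three. Consequently $\psi_\la$ vanishes
to order at least $d(\la)+1$. It defines a nonzero linear form on $\End V=F_d$
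which vanishes on $U_d$.\QED

\subsection{The modules with Hermitian top}

We now assume that $\la'$ is Hermitian. Let
$J=\{j\mid\la_j>0,\ \al_j(h)=0\}$. For $\be=\sum\be_i\al_i$, put
$$
s(\be)=\sum_{j\in J}\be_j,\qquad r=s(\theta),\qquad d'=d(\la')=d-\ell.
$$
A vector of $M$ of weight $\la-\gamma$ lies in $U_{s(\gamma)}v$, and
$s(\gamma)=d'$ for the lowest weight. In types $A$ and $C$ we have $r\le1$.
Outside type $A$ there is just one simple root $\al$ with $\al(h)=1$. The
possibilities with $r\ge2$ are the following, and in all of them $r\le3$.
\begin{equation}\label{table}
\begin{array}{l|c|l}
\fg&\al&J\\\hline
B_n,\ n\ge3&\al_2&\{3\},\ \{1,3\}\\
D_4&\al_2&\text{two or three of the nodes }1,3,4\\
D_n,\ n\ge5&\al_2&\{3\},\ \{1,3\},\ \{1,n-1\},\ \{1,n\}\\
E_6&\al_2&\{3\},\ \{4\},\ \{5\}\\
E_7&\al_1&\{2\},\ \{3\}\\
E_8&\al_8&\{7\}\\
F_4&\al_1&\{2\}\\
G_2&\al_2&\{1\}
\end{array}
\end{equation}

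\begin{lemma}\label{lem.bounds}
Suppose that $V(\mu)$ occurs in $\End V$, where $\mu=\la+\la^*-\be$ and
$\be(h)=1$.\\
i) Neither $V(\mu)$ nor $V(\mu)^*$ occurs in $U_{d-s(\be)}$.\\
ii) Let $\al_i$ be the simple root with $\al_i(h)=1$ which occurs in $\be$. If
$\la_i^*=0$, then every copy of $V(\mu)^*$ in $\End V$ lies in
$F_{d-s(\be)+r-1}$.
\end{lemma}
\Proof i) Define $z$ in the Cartan subalgebra by
$\gamma(z)=s(\gamma)-\frac r2\gamma(h)$. Then $z\in\fm$. Its eigenvalues are at
most $1$ on $\fm$ and at most $r/2$ on $\fg_{-1}$, and
$\mu(z)=d'-s(\be)+r/2$. Suppose that $V(\mu)\subset S^k\fg$. As
$\mu(h)=2\ell-1$, Lemma~\ref{lem.slice} gives $p\ge1$ and $q$ with
$\mu(z)\le pr/2+q$ and
$$
k\ge\ell-\tfrac12+\tfrac32p+q\ge\ell-\tfrac12+\tfrac12(3-r)p+\mu(z)
\ge d-s(\be)+1.
$$
The same bound holds for $V(\mu)^*$, since $S^k\fg$ is self-dual.

ii) Let $A\in\cC$ have weight $-\mu$. Then $Av\in V_{1-\ell}$, so
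$Av=f^{\ell-1}w$ with $w\in V_{\ell-1}=\fg_{-1}M$. The weight of $w$ is the
lowest weight of $M$ minus $\theta-\be$. Put $t=d'+r-s(\be)$. Then $w$ is a sum
of terms $f_\delta m$, where $f_\delta\in\fg_{-1}$ is a root vector of weight
$-\delta$, the root $\delta$ contains $\al_i^*$, and $m\in U_{t-s(\delta)}v$. If
$s(\delta)\ge1$, such a term lies in $U_tv$. If $s(\delta)=0$, then $\la$ is
orthogonal to all the simple roots in $\delta$, so $f_\delta v=0$ and
$f_\delta$ preserves $U_tv$. Hence $Av\in U_{\ell-1+t}v$, and
Lemma~\ref{lem.low} applies.\QED

When $\la=\la^*$, an invariant bilinear form identifies $\End V$ with
$S^2V\oplus\Lambda^2V$. Taking adjoints acts by $(-1)^k$ on the symmetrized image
of $S^k\fg$, so these images lie alternately in the two summands. The image of
$S^d\fg$ pairs nontrivially with $v\otimes v$, so it lies in $S^2V$. In
particular,
\begin{equation}\label{parity}
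U_{d-1}\cap S^2V\subset U_{d-2},\qquad U_{d-2}\cap\Lambda^2V\subset U_{d-3}.
\end{equation}

\begin{lemma}\label{lem.cases}
If $\la$ is sharp and $\la'$ is Hermitian, then $\la$ is Hermitian or
$(\fg,\la)=(E_7,\om_2)$.
\end{lemma}
\Proof Suppose that neither conclusion holds. We use the standard fact that if
$V(\la+\la^*-\be)$ occurs in $V(\la)\otimes V(\la^*)$, this remains true, with the
same $\be$, when a dominant weight is added to $\la$. Since $\End V$ is
self-dual, $\be$ may also be replaced by $\be^*$.

\smallskip
{\em a) Type $A_n$.} By Lemma~\ref{lem.adj} and the diagram symmetry, we may
assume that $\la=a\om_1+b\om_j$, with $a,b>0$ and $1<j<n$. Let
$\nu=\om_1+\om_j=(2,1,\dots,1,0,\dots,0)$. By the PRV theorem, \cite{Ku}, the
dominant conjugate of $\nu-w\nu$ is a highest weight of $V(\nu)\otimes V(\nu^*)$
for every $w$ in the Weyl group. Permuting three entries $2,1,0$ cyclically
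gives the weight $(2,0,\dots,0,-1,-1)$, for which $\be(h)=1$. One of
$\be,\be^*$ contains $\al_1$, and $\la_1^*=0$. Since $r=1$, the two parts of
Lemma~\ref{lem.bounds} show that $\la$ is not sharp.

\smallskip
In the other types, $\al^*=\al$, so Lemma~\ref{lem.adj} shows that $J$ is the
whole support of $\la$. As $\la$ is not Hermitian, $r\ge2$ and $J$ appears in
\eqref{table}.

\smallskip
{\em b) Type $G_2$, and type $B_3$ with $J=\{3\}$.} Here $X$ is a quadric of
dimension five or six. So $F_1$ contains $\fso_7$ or $\fso_8$, and $F_1\ne U_1$.

\smallskip
{\em c) The cases with $\la\ne\la^*$.} Up to symmetry, these are $E_6$ with
$J=\{3\}$, and $D_n$, $n$ odd, with $J=\{1,n\}$. In both, $r=2$. Delete the node
$6$, respectively $n-1$, and let $\be$ be the highest root of the remaining
simple subalgebra. On this subalgebra, $\nu=\sum_{j\in J}\om_j$ restricts to
$\be$, and $\nu^*$ has nonzero restriction. A nontrivial irreducible
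representation occurs in its tensor product with the adjoint one. The resulting
highest weight vector in $V(\nu)\otimes V(\nu^*)$ is highest for $\fg$ as well.
Hence $V(\mu)\subset\End V$ for $\mu=\la+\la^*-\be$. We have
$$
\be(h)=1,\qquad s(\be)=2,\qquad s(\be^*)=1.
$$
Part ii) of Lemma~\ref{lem.bounds} for $\be$ gives $V(\mu)^*\subset F_{d-1}$,
while part i) for $\be^*$ shows that $V(\mu)^*$ does not occur in $U_{d-1}$.

\smallskip
From now on $\la=\la^*$. Let $\fl$ be the Levi factor of the stabilizer of
$[v]$, and let $\fn=\bigoplus\fn_j$ be the opposite nilradical, graded by $s$. We
grade $V=\bigoplus V^{(j)}$ and $V\otimes V$ accordingly, by {\em depth} below
the highest weight, and compare $\fl$-modules up to the character $\la$. Recall
that $V$ is the quotient of the generalized Verma module $U(\fn)\otimes v$ by
the submodule generated by the $f_j^{\la_j+1}v$, $j\in J$. Thus
$$
V^{(1)}=\fn_1,\qquad V^{(2)}=S^2\fn_1+\fn_2-K,
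$$
where the highest weights of $K$ are the $-2\al_j$ with $\la_j=1$.

\smallskip
{\em d) The remaining cases, except $E_7$ with $J=\{2\}$.} The part of $S^2V$ of
depth at most one lies in $V(2\la)$. In depth two, $S^2V$ equals
$V^{(2)}+S^2\fn_1$, and $V(2\la)$ contributes at most $S^2\fn_1+\fn_2$. So every
highest weight $-\be$ of $S^2\fn_1-K$ gives a component $V(2\la-\be)$ of $S^2V$,
with $s(\be)=2$. We show that there is one with $\be(h)=1$. By \eqref{table}, one
of two situations occurs.

In the first, some $j\in J$ is adjacent to $\al=\al_i$ and to another node
$k\notin J$. Then
$$
f_j\cdot[f_i,[f_k,f_j]]-[f_i,f_j]\cdot[f_k,f_j]\in S^2\fn_1
$$
is a highest weight vector for $\fl$, with $\be=\al_i+2\al_j+\al_k$. In the
second, two nodes $j,k\in J$ are joined by a path whose interior contains $\al$
and misses $J$. Under the type $A$ subalgebra defined by this interior, $f_j$ and
$f_k$ generate the standard representation and its dual. The invariant in their
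tensor product is a highest weight vector for $\fl$, and $\be$ is the sum of the
simple roots on the path.

By Lemma~\ref{lem.bounds} i) and \eqref{parity}, the resulting component of $S^2V$
is not contained in $U_{d-1}$. On the other hand, let $v_-$ be the lowest weight
vector of $V$. The vector $e_jv_-$ vanishes unless $j\in J$, in which case it
lies in $f^\ell U_{d'-1}v$. Being $\fb$-stable, $U_{d-1}v$ therefore contains
every weight space except the lowest. By Lemma~\ref{lem.low}, $F_{d-1}$ contains
every component of $\End V$ except $V(2\la)$. So $\la$ is not sharp.

\smallskip
{\em e) Type $E_7$ with $\la=b\om_2$, $b\ge2$.} Here $r=2$, $K=0$, and
$V^{(3)}=S^3\fn_1+\fn_1\otimes\fn_2-K'$, where $K'$ is zero or irreducible of
highest weight $-3\al_2$. The parts of $\Lambda^2V$ of depths one, two and three
are
$$
\fn_1,\qquad\fn_1\otimes\fn_1+\fn_2,\qquad V^{(3)}+\fn_1\otimes V^{(2)}.
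$$
The first generates $V(2\la-\al_2)$. Since $2\la-\al_2$ has positive
$\om_2$-coefficient, this component contributes all of $\fn_1\otimes\fn_1$ in
depth two, and $\fn_2$ generates one more component. Together they contribute at
most $\fn_1\otimes V^{(2)}+\fn_1\otimes\fn_2$ in depth three. Hence every highest
weight $-\be$ of $S^3\fn_1-K'$ gives a component $V(2\la-\be)$ of $\Lambda^2V$.

Now $\fn_1=\Lambda^3\CC^7$, and $S^3\fn_1$ contains the Schur module of shape
$(2,2,2,1,1,1)$, which arises from the gradient of the quartic invariant of
$\Lambda^3\CC^6$. It gives
$$
\be=\al_1+3\al_2+2\al_3+3\al_4+2\al_5+\al_6,\qquad\be(h)=1,\quad s(\be)=3.
$$
By Lemma~\ref{lem.bounds} and \eqref{parity}, this component lies in $F_{d-2}$
but not in $U_{d-2}$.\QED

\subsection{The module $V(\om_2)$ of $E_7$}

\begin{lemma}\label{lem.E7}
The pair $(E_7,\om_2)$ is sharp.
\end{lemma}
\Proof We use a tensor product graph, as in \cite{ZGB}. The tensor square of the
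912-dimensional module $V$ is multiplicity free, \cite{FGP}. Its components,
with their Casimir eigenvalues $c_\mu=\frac12(\mu,\mu+2\rho)$, are listed below.
Their distribution between $\Lambda^2V$ and $S^2V\supset V(2\om_2)$ is forced by
the dimensions.
$$
\begin{array}{c|ccccc}
\Lambda^2V&0&\om_6&2\om_1&\om_2+\om_7&\om_4\\
\dim&1&1539&7371&40755&365750\\
c_\mu&0&28&38&42&54\\\hline
S^2V&\om_1&2\om_7&\om_3&\om_1+\om_6&2\om_2\\
\dim&133&1463&8645&152152&253935\\
c_\mu&18&30&36&48&56
\end{array}
$$
Write the Casimir element as $\sum x_a^2$, with the $x_a$ self-adjoint for an
inner product on $V$ invariant under the compact form. Its value on $V$ is
$c=105/4$. Put $S_aA=\frac12(x_aA+Ax_a)$ and $\Phi A=\sum x_aAx_a$. Then
$\Phi=c-c_\mu/2$ on $V(\mu)$, and the commutation relations give
$$
\sum_aS_a^2=\tfrac12(c+\Phi),\qquad\sum_aS_a\Phi S_a=\tfrac12\Phi(c+\Phi-18).
$$
For a unit vector $A\in V(\mu)$, let
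$p(\mu,\nu)=\sum_a\|\operatorname{pr}_\nu S_aA\|^2$. By Schur's lemma this is
independent of $A$, and $p(\mu,\nu)\dim V(\mu)$ is symmetric in $\mu,\nu$. The two
identities become
\begin{equation}\label{sums}
\sum_\nu p(\mu,\nu)=c-\frac{c_\mu}4,\qquad
\sum_\nu p(\mu,\nu)(c_\nu-c_\mu)=18\Big(c-\frac{c_\mu}2\Big).
\end{equation}
The $S_a$ interchange $S^2V$ and $\Lambda^2V$, and $p(\mu,\nu)=0$ unless
$\nu-\mu$ is a root. The next table lists all $\nu$ allowed by these two rules.
Each row has at most two entries not determined by symmetry from earlier rows,
and these are given by \eqref{sums}.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|llll}
\mu&\multicolumn{4}{c}{\nu:\ p(\mu,\nu)}\\\hline
0&\om_1:\frac{105}4\\
\om_1&0:\frac{15}{76}&\om_6:\frac{117}{10}&2\om_1:\frac{936}{95}\\
2\om_1&\om_1:\frac8{45}&\om_3:\frac{95}{36}&\om_1+\om_6:\frac{209}{15}\\
2\om_7&\om_6:\frac{45}{28}&\om_2+\om_7:\frac{120}7\\
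\om_6&\om_1:\frac{91}{90}&2\om_7:\frac{55}{36}&\om_3:\frac{80}9&\om_1+\om_6:\frac{352}{45}\\
\om_3&2\om_1:\frac94&\om_6:\frac{144}{91}&\om_2+\om_7:\frac{99}{14}&\om_4:\frac{165}{26}\\
\om_2+\om_7&2\om_7:\frac8{13}&\om_3:\frac32&\om_1+\om_6:10&2\om_2:\frac{189}{52}\\
2\om_2&\om_2+\om_7:\frac7{12}&\om_4:\frac{35}3
\end{array}
$$
If $p(\mu,\nu)>0$, then $V(\nu)\subset\fg V(\mu)+V(\mu)\fg$. This holds for
consecutive terms of the chains
\begin{gather*}
0,\ \om_1,\ \om_6,\ 2\om_7,\ \om_2+\om_7,\ 2\om_2;\qquad
0,\ \om_1,\ 2\om_1,\ \om_3,\ \om_4,\ 2\om_2;\\
0,\ \om_1,\ 2\om_1,\ \om_1+\om_6,\ \om_2+\om_7,\ 2\om_2,
\end{gather*}
which contain all ten components. A component $k$ steps from the start lies in
$U_k$. If it lay in $F_{k-1}$, then $V(2\om_2)$ would lie in $F_4$, and $U_4v$
would contain the lowest weight vector. But $M$ is a half-spin module of $D_6$,
so $d=2+3=5$ by Lemma~\ref{lem.top}. Hence $F_k=U_k$ for all $k$.\QED

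\subsection{The module $V(\om_2)$ of $E_8$}

The preceding module is the top module of $V(\om_2)$ for $E_8$, which must
therefore be examined separately.

\begin{lemma}\label{lem.E8}
The pair $(E_8,\om_2)$ is not sharp.
\end{lemma}
\Proof Let $\mu=\om_1+\om_8$. We show that $V(\mu)$ occurs three times in $F_5$
and at most twice in $U_5$. The Levi factor is $\fl=\mathfrak{gl}_8$. We write
weights as $\pi=\sum\pi_i\ep_i$, with
$|\pi|^2=\sum\pi_i^2-\frac19(\sum\pi_i)^2$ and
$$
\al_2=-(1^3,0^5),\qquad\la=-(3^8),\qquad\om_1=-(1,2^7),\qquad
\om_8=\theta=-(1^7,2).
$$
Exponents denote repetition, and bars will denote minus signs.

\smallskip
{\em a) The multiplicity in $\End V$.} The nonzero weights of $V$ are the
conjugates of $\la$, of square length $8$, and the lattice vectors of square
lengths $6,4,2$. Their multiplicities are $1,6,29,111$, \cite{BMP}. Let $m(\pi)$
be the multiplicity in $V$ of the $\fl$-module of highest weight $\pi$. By the
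Racah--Speiser formula, $V(\mu)$ has multiplicity
$\sum_w\det(w)\,m(w(\mu+\rho)-\rho-\la)$ in $V\otimes V$, the sum being over the
$w$ for which $w(\mu+\rho)$ is $\fl$-dominant. For $w=1,s_2,s_2s_4$ the arguments
are $(1,0^6,\bar1)$, $(2,1^2,0^4,\bar1)$ and $(3,2,1^2,0^3,\bar1)$. The last has
square length $12$. The other $w$ lie above $s_2s_4$ in the Bruhat order, and
give longer vectors. So only the first two contribute. We compute them by
subtracting from each weight multiplicity the contributions of the higher
$\fl$-modules, which are given by Kostka numbers:
$$
\begin{array}{l|l}
\pi&m(\pi)\\\hline
(1^4,\bar1^4),\ (2,1,0^3,\bar1^3),\ (1^3,0^3,\bar1,\bar2)&1\\
(2,0^5,\bar1^2),\ (1^2,0^5,\bar2)&6-4=2\\
(1^3,0^2,\bar1^3)&6-1-4=1\\
(1^2,0^4,\bar1^2)&29-2-16-4-3=4\\
(1,0^6,\bar1)&111-5-48-24-9-20=5\\\hline
(2^2,0^5,\bar1),\ (2,1^3,0^2,\bar1^2)&1\\
(2,1^2,0^4,\bar1)&6-1-3=2
\end{array}
$$
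Here the contributions of two dual modules have been added together. Thus
$V(\mu)$ has multiplicity $5-2=3$.

\smallskip
{\em b) The order.} Let $A\in\cC$ have weight $-\mu$. Then $Av\in V_{-1}$, so
$Av=fw$, where $w$ has weight $\la-\om_1=\la+(1,2^7)$ and depth five. Modulo
$U_4v$, the vector $w$ is a combination of products of five root vectors of
weights $\ep_a+\ep_b+\ep_c$, applied to $v$ in any order. Among the five triples
of indices, $1$ occurs once and every other index twice. Set aside the triple
$\{1,a,b\}$ and the other triple containing $a$. The remaining three involve at
most six indices. Their root vectors therefore lie in a subalgebra $E_6$, under
which $v$ generates the adjoint representation. That representation has PBW
degree two. Hence $w\in U_4v$, and $A\in F_5$.

\smallskip
{\em c) The degree.} We have $\mu(h)=4$, and $\mu$ restricts to the highest root
of $\fm=E_7$. The adjoint representation of $E_7$ occurs once in each of $\fm$,
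$S^3\fm$ and $S^2\fg_{-1}$, and does not occur in $S^2\fm$. By
Lemma~\ref{lem.slice}, $V(\mu)$ occurs at most once in $S^{\le4}\fg$, and then in
degree three. In degree five there are three possible restrictions, with
$(p,q,c)=(0,1,1)$, $(2,0,0)$ and $(0,3,0)$. The last is the function
$t^2\kappa(x,x)\kappa(x_0,x)$ at the point $tf+x+\cdots$, where $x\in\fm$ and
$x_0$ is the highest root vector of $\fm$.

This function is not the restriction of a highest weight vector $P$. Indeed, for
$y\in\fg_1$, the map $\exp(-t^{-1}\ad y)$ takes $tf+[y,f]$ to the point
$tf-\xi/(2t)+\cdots$ of the slice, where $\xi=[y,[y,f]]\in\fm$. We would get
$$
P(tf+[y,f])=-\frac{\kappa(\xi,\xi)\,\kappa(x_0,\xi)}{8t}.
$$
Since $\kappa(\xi,\xi)$ is the quartic invariant of $\fg_1$, this has a pole for
generic $y$. So $V(\mu)$ occurs at most twice in $S^5\fg$. If it occurs in
$S^3\fg$, one copy in $S^5\fg$ is a multiple of the quadratic Casimir element and
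vanishes in $U_5/U_4$. In either case $U_5$ contains at most two copies.\QED

We can now state the classification for flag modules.

\begin{thm}\label{thm.flag}
i) A pair $(\fg,\la)$ is sharp if and only if its restriction to each simple
ideal is Hermitian or is $(E_7,\om_2)$.\\
ii) A flag module has the structure property if and only if it is equivalent to
a product, in disjoint variables, of Hermitian modules and copies of the
$912$-dimensional flag module of $E_7$.
\end{thm}
\Proof By Lemma~\ref{lem.low} we may assume in i) that $\fg$ is simple.
Sufficiency is given by Lemmas~\ref{lem.herm} and \ref{lem.E7}. For necessity we
use induction on the rank, all weights of $\fsl_2$ being Hermitian. If $\la\ne0$
is sharp, so is $\la'$, by Lemma~\ref{lem.top}. If $\la'$ is Hermitian,
Lemma~\ref{lem.cases} applies. Otherwise $\fm'$ has an ideal $E_7$, so $\fg=E_8$
and $\la=\om_2+n\om_8$. This is excluded by Lemma~\ref{lem.adj} if $n>0$, and by
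Lemma~\ref{lem.E8} if $n=0$.

A sharp weight clearly gives a module with the structure property. Conversely,
the group of the algebra \eqref{F1} of a flag module preserves $X$ and acts
transitively on it. So the module is also a flag module for this algebra, and
the structure property says that the corresponding pair is sharp.\QED

\section{Scalar \boldmath$k$-th order operators preserving an arbitrary module}

We return to general modules. In each of the three settings below, we shall
prove that the modules in question are flag modules.

\subsection{Modules without second-order equations}

\begin{lemma}\label{lem.cas}
A Lie algebraic module which satisfies no equation of order $\le2$ is equivalent
to a flag module for the algebra \eqref{F1}.
\end{lemma}
\Proof As there are no first-order equations, each $\xi\in\fg$ is induced by a
unique first-order operator $T_\xi$. After shrinking $\Omega$, the $T_\xi$ are
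holomorphic and $[\ph]:\Omega\to\PP(V)$ is an immersion. Let $\xi_a$ be a
$\kappa$-orthonormal basis of $\fg$. The Casimir element acts on $V$ by a scalar
$c$, so $\sum T_{\xi_a}^2-c$ annihilates $\cN$. By hypothesis this operator is
zero.

Fix $x\in\Omega$, and let $\fq\subset\fg$ be the stabilizer of $[\ph(x)]$. It is
the kernel of the symbol map $\fg\to T_x\Omega$, whose transpose has image
$\fq^\perp$. The vanishing of the principal symbol of $\sum T_{\xi_a}^2$ says
that $\fq^\perp$ is isotropic, that is, $\fq^\perp\subset\fq$. Since $\fq$ is
algebraic, $\fq\cap\fq^\perp$ is the Lie algebra $\fu$ of its unipotent radical.
Thus $\fq=\fu^\perp$. By the Borel--Tits theorem, \cite[\S30.3]{Hu}, there is a
parabolic subalgebra $\fp\supset\fq$ whose nilradical $\fp^\perp$ contains $\fu$.
Then $\fp\subset\fu^\perp=\fq$, so $\fq$ is parabolic and $[\ph(x)]\in X$.
Finally, $\fg\ph(x)\subset O_1(x)$, so the immersion $[\ph]:\Omega\to X$ is a
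local isomorphism.\QED

By the Burnside Theorem and Lemma~\ref{lem.jets}, the Lie algebraic modules
without second-order equations are therefore, up to equivalence, exactly the
$\cN_\la$ with no $\la_i$ equal to one. Imposing the bound on the degree gives our
main result.

\begin{thm}\label{thm.main}
Let $\cN$ be a nonzero finite-dimensional space of holomorphic functions on a
connected open subset of $\CC^N$. The following are equivalent.
\begin{itemize}
\item[i)] There is a finite-dimensional Lie algebra of first-order operators
preserving $\cN$ with the following property. For every $k$, each operator of
order at most $k$ preserving $\cN$ is a polynomial of degree at most $k$ in its
generators plus an operator annihilating $\cN$, and the annihilating term can be
omitted when $k\le2$.
\item[ii)] $\cN$ is equivalent to a Hermitian module
$\cH_1^{n_1}\otimes\dots\otimes\cH_t^{n_t}$ with all $n_i\ge2$.
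\end{itemize}
When these conditions hold, the annihilating term can be omitted for all
operators of order at most $k$ if and only if $k\le\min n_i$.
\end{thm}
\Proof If a nonzero operator annihilates $\cN$, its multiples by functions form
an infinite-dimensional space of operators of the same order preserving $\cN$.
They cannot all be polynomials of bounded degree in finitely many generators.
So i) implies that $\cN$ satisfies no equation of order $\le2$. It also implies
the structure property. By Lemma~\ref{lem.cas}, $\cN$ is equivalent to $\cN_\la$
with $\la$ sharp, and by Lemma~\ref{lem.jets} no $\la_i$ equals one.
Theorem~\ref{thm.flag} now gives ii).

Conversely, assume ii). By Lemma~\ref{lem.jets}, $\cN$ satisfies an equation of
order $\le k$ exactly when $k>\min n_i$. In particular, the Lie algebra of all
first-order operators preserving $\cN$ acts faithfully, so it is
finite-dimensional. Lemma~\ref{lem.herm} gives the required representation. The
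annihilating term has order at most $k$, and hence vanishes if $k\le\min n_i$.
For larger $k$ it cannot always be omitted, by the first sentence of the
proof.\QED

\subsection{Translation-invariant modules of polynomials}

The rectangular, triangular and staircase modules are all stable under partial
differentiation. For modules of this kind no condition on second-order equations
is needed, and the bound on the degree is automatic.

\begin{thm}
Let $\cN\subset\CC[x_1,\dots,x_N]$ be a module which is stable under all the
$\partial_i$ and is annihilated by no nonzero constant vector field. The
following are equivalent: $\cN$ is Lie algebraic; $\cN$ has the structure
property; $\cN$ is equivalent to a Hermitian module.
\end{thm}
\Proof By Lemma~\ref{lem.herm}, it suffices to show that the first condition
implies the third. The transposes $\xi_i$ of the $\partial_i$ are independent
commuting nilpotent elements of the algebra $\fg$ in \eqref{F1}, and
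$\ph(x)=\exp(\sum x_i\xi_i)\ph(0)$. They generate a group $H\simeq\CC^N$. The
stabilizer of $[\ph(0)]$ in $H$ fixes every $\ph(x)$, so it is trivial. Since
$\fg\ph(x)\subset O_1(x)$, the orbit $H[\ph(0)]$ is open in $G[\ph(0)]$.

Choose a Borel subgroup $B^-$ whose unipotent radical $R$ contains $H$. The open
$R$-orbit is $B^-$-stable. Hence the stabilizer of $[\ph(0)]$ in $B^-$ maps onto
$B^-/R$, and contains a maximal torus. Thus $\ph(0)$ is a weight vector which
generates $V$ under $R$, that is, a highest weight vector. So $\cN$ is a flag
module, and $\CC^N$ acts on $X$ with an open orbit. By a theorem of Arzhantsev,
\cite{Ar}, a flag manifold with such an action is the quotient of its connected
automorphism group by a parabolic subgroup with abelian unipotent radical.
Therefore $H^0(X,\mathcal O(1))$ is a Hermitian module.\QED

\subsection{Modules in $\CC^2$}

In two variables we obtain a full converse to the scalar theorems of \cite{FK}
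on rectangular and triangular modules.

\begin{thm}
A module in two variables which is not equivalent to a space of functions of one
variable has the structure property if and only if it is equivalent to
$\cR_{n,m}$ or $\cT_n$, with $n,m\ge1$.
\end{thm}
\Proof These two families are Hermitian. Conversely, assume the structure
property, and let $\fg$ be as in \eqref{F1}. The map $[\ph]$ is generically an
immersion, and the $G$-orbits of generic points of its image have dimension at
most two. If the image lies in $X$, then $X$ is $\PP^1\times\PP^1$ or $\PP^2$,
and we are done.

Otherwise $X$ lies in the boundary of such an orbit, so it is a curve. Then
$\fg=\fsl_2$ and $V=S^n\CC^2$, $n\ge2$. The annihilator of $U_{n-1}$ in
$V\otimes V$ is $S^{2n}\CC^2$. If $w\ne0$ and $U_{n-1}w\ne V$, this annihilator
contains a nonzero tensor $w\otimes w'$, which by symmetry is a multiple of
$w\otimes w$. The Hessian of the binary form $w$ then vanishes, so $[w]\in X$.
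Hence $O_{n-1}(x)=V$ for generic $x$, and $F_{n-1}=\End V\ne U_{n-1}$, a
contradiction.\QED

\Remark In more variables, the structure property alone does not lead to a
discrete list. Let $P_t(x,y)$ be any holomorphic family of nonzero binary forms
of degree $n$, regarded as elements of the space $V$ of ternary forms in
$x,y,z$. Let $\cN$ be spanned by the coefficients of $\ph(g,t)=gP_t$, where
$g\in\mathrm{GL}_3$. We have $\End V=\bigoplus_{j\le n}V(j\theta)$ and
$U_k=\bigoplus_{j\le k}V(j\theta)$, and $F_k$ is a submodule containing $U_k$.
The forms in $O_k(1,t)$ have degree at most $k$ in $z$. If $\partial$ is a generic
combination of $\partial_x$ and $\partial_y$, the element
$(z\partial)^j\in V(j\theta)$ takes $P_t$ to a form of degree $j$ in $z$. By
\eqref{osc} and $\mathrm{GL}_3$-invariance, $V(j\theta)\not\subset F_{j-1}$, so
$F_k=U_k$ for all $k$. For $n\ge5$ the family $P_t$ may follow an arbitrary
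analytic curve in a moduli space of dimension $n-3$. Thus the condition on order
two in Theorem~\ref{thm.main} cannot be dropped.

\begin{thebibliography}{99}\small

\bibitem{Ar} I.~V. Arzhantsev, Flag varieties as equivariant compactifications of
$\mathbb G_a^n$, {\em Proc. Amer. Math. Soc.} {\bf139} (2011), 783--786.

\bibitem{BBDF} T. Backhaus, L. Bossinger, C. Desczyk and G. Fourier, The degree of
the Hilbert--Poincar\'e polynomial of PBW-graded modules, arXiv:1408.0901.

\bibitem{BK} R. B\"ogvad and R. K\"allstr\"om, Geometric interplay between function
subspaces and their rings of differential operators, arXiv:math/0403409.

\bibitem{BB} W. Borho and J.-L. Brylinski, Differential operators on homogeneous
spaces I, {\em Invent. Math.} {\bf69} (1982), 437--476.

\bibitem{BMP} M.~R. Bremner, R.~V. Moody and J. Patera, {\em Tables of Dominant
Weight Multiplicities for Representations of Simple Lie Algebras}, Dekker, New
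York, 1985.

\bibitem{BN} Y. Brihaye and J. Nuyts, The hidden symmetry algebras of a class of
quasi-exactly solvable multi dimensional operators, arXiv:q-alg/9701016.

\bibitem{FFL} E. Feigin, G. Fourier and P. Littelmann, PBW filtration and bases for
irreducible modules in type $A_n$, arXiv:1002.0674.

\bibitem{FGP} J. Fern\'andez N\'u\~nez, W. Garc\'\i a Fuertes and A.~M. Perelomov,
Quantum trigonometric Calogero--Sutherland model, irreducible characters and
Clebsch--Gordan series for the exceptional algebra $E_7$, arXiv:math-ph/0507015.

\bibitem{FK} F. Finkel and N. Kamran, The Lie algebraic structure of differential
operators admitting invariant spaces of polynomials, arXiv:q-alg/9612027.

\bibitem{GKM} D. G\'omez-Ullate, N. Kamran and R. Milson, Structure theorems for
linear and non-linear differential operators admitting invariant polynomial
subspaces, arXiv:nlin/0604070.

\bibitem{Hu} J.~E. Humphreys, {\em Linear Algebraic Groups}, Springer, New York,
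1975.

\bibitem{KMO} N. Kamran, R. Milson and P.~J. Olver, Invariant modules and the
reduction of nonlinear partial differential equations to dynamical systems,
{\em Adv. Math.} {\bf156} (2000), 286--319.

\bibitem{Ko} B. Kostant, The cascade of orthogonal roots and the coadjoint
structure of the nilradical of a Borel subgroup of a semisimple Lie group,
{\em Mosc. Math. J.} {\bf12} (2012), 605--620.

\bibitem{Ku} S. Kumar, Proof of the Parthasarathy--Ranga Rao--Varadarajan
conjecture, {\em Invent. Math.} {\bf93} (1988), 117--130.

\bibitem{LM} J.~M. Landsberg and L. Manivel, On the projective geometry of rational
homogeneous varieties, arXiv:math/9810140.

\bibitem{Sl} P. Slodowy, {\em Simple Singularities and Simple Algebraic Groups},
Lecture Notes in Math. {\bf815}, Springer, Berlin, 1980.

\bibitem{Tu92} A. Turbiner, Lie-algebraic approach to the theory of polynomial
solutions. III. Differential equations in two real variables and general outlook,
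arXiv:hep-th/9209082.

\bibitem{Tu94} A. Turbiner, Lie-algebras and linear operators with invariant
subspaces, arXiv:funct-an/9301001.

\bibitem{ZGB} R.~B. Zhang, M.~D. Gould and A.~J. Bracken, From representations of
the braid group to solutions of the Yang--Baxter equation, {\em Nuclear Phys. B}
{\bf354} (1991), 625--652.

\end{thebibliography}

\end{document}
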